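# Learning the rule behind a quasiperiodic time series: The exact learning curve of the perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perceptron with $N$ independent Gaussian weights generates a quasiperiodic sequence, on which a second perceptron is trained. We determine the learning curve for large $N$, for all gains between the onset of oscillations and twice this value. After $T$ steps of on-line gradient descent, the squared overlap of the two networks is $\min\{1,\ln T/(2\rho N)\}$, with an explicit constant $\rho$. If the sequence is measured with noise of strength $\sigma$, the best of all algorithms obeys the same law with $T/\sigma^2$ in place of $T$. Nevertheless, $N$ observations suffice to predict $o(N^{3/2})$ steps ahead. All results are proved, including the existence and stability of the attractor.

## 1 Introduction

A student perceptron trained on independent examples acquires the weights of its teacher from a number of examples proportional to its size $N$ [1]. The situation changes if the examples are windows of a time series produced by the teacher itself.

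The central observation on this problem was reported by Kinzel [2] and developed by Freking, Kinzel and Kanter [3]. In their simulations, a student trained on the quasiperiodic sequence of a random teacher predicted it very well. Yet its overlap with the teacher remained far from one after millions of times $N$ steps. Three questions were left open in [2]:

1. How does the slow time scale of learning depend on $N$?
2. Can a better algorithm find the teacher quickly?
3. Does the gap between learning and predicting persist for other algorithms?

The leading-order form of the sequence goes back to Kanter, Kessler, Priel and Eisenstein [4,5]. In [3] it was argued that the decay of its harmonics makes the learning problem exponentially ill conditioned, but no scaling of the learning time was obtained. That argument is our starting point. Later work has treated the conditioning of linear delay models [6], criteria for a trajectory to determine its equation [7,8], and the effect of the dynamical regime on recovery [9]. To our knowledge, neither a learning curve nor a bound for all algorithms has been derived for the present problem.

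We show that the overlap $R$ follows the law

$$R^2=\min\Big\{1,\ \frac{\ln T}{2\rho N}\Big\},\qquad \rho=\operatorname{arsinh}\frac{\pi}{2A}, \tag{1}$$

where $A$ is the amplitude of the teacher's local field.

Section 2 states the results. Sections 3 to 5 construct the attractor, and Section 6 finds the size of its harmonics up to order $N$. Gradient descent is solved in Section 7, and arbitrary algorithms are treated in Section 8. Finally, Section 9 deals with prediction.

## 2 Learning from a random teacher

The teacher has independent standard Gaussian weights $J_j$ and gain $\beta=b/\sqrt{N\ln N}$. With $w=\beta J$ it generates

$$S_t=\tanh(w\cdot x_t),\qquad x_t=(S_{t-1},\dots,S_{t-N}). \tag{2}$$

The function $W(\nu)=\sum_j w_je^{-ij\nu}$ has typical size $s=b/\sqrt{\ln N}$, and its maximal modulus tends to $b$. Oscillations therefore require $b\ge 1$. Let $\Omega=2\pi K/N$ maximize $\operatorname{Re}W$ among the integers $0<K<N/2$. We study the attractor belonging to this Fourier component.

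Write $\langle\cdot\rangle$ for the average over an angle $\theta$, and $f_m$ for the Fourier coefficients of $f(\theta)$. For $b>1$, define $A$ by the amplitude equation of [4,5]:

$$B(A)=b,\qquad B(\alpha)=\frac{\alpha}{2\langle\cos\theta\,\tanh(\alpha\cos\theta)\rangle}=\frac1{2\langle\sin^2\theta\,\operatorname{sech}^2(\alpha\cos\theta)\rangle}.$$

The second form shows that $B'>0$. Put $F^0=\tanh(A\cos\theta)$ and $a^0=1-(F^0)^2$. Since $a^0$ decreases with $\cos^2\theta$, we have $a^0_2<0$ and

$$2b\langle a^0\sin^2\theta\rangle=1,\qquad q_1:=2b\langle a^0\cos^2\theta\rangle<1. \tag{3}$$

The poles of $F^0$ nearest to the real axis are simple and lie at $\pi/2\pm i\rho$ modulo $\pi$. By the residue theorem, for large odd $m$ and large even $l$,

$$|F^0_m|\asymp e^{-\rho m},\qquad |a^0_l|\asymp l\,e^{-\rho l}. \tag{4}$$

Our only assumption on $b>1$ is

$$q_0:=b\,\langle (a^0)^2\rangle^{1/2}<1. \tag{5}$$

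*It holds for all $1<b\le2$.* Indeed, $\tanh x\ge x/\sqrt{1+x^2}$ for $x\ge0$ and Jensen's inequality give $A^2/2\ge y:=2(b^2-1)/3$. Using $\cosh x\ge1+x^2/2$,

$$q_0^2\le\big(1+\tfrac32y\big)\big\langle(1+y\cos^2\theta)^{-4}\big\rangle=\frac{16+48y+54y^2+32y^3+\frac{15}2y^4}{16(1+y)^{7/2}}.$$

For $0<y\le2$ we have $\sqrt{1+y}\ge1+y/3$. The denominator then exceeds the numerator by at least $\frac{16}3y+10y^2-\frac{13}6y^4>0$.

Fix $\tau,\varepsilon>0$, and put $\lambda=\min\{1,\tau/(2\rho)\}$ and $\kappa=2\tau+\rho$. Throughout, $N$ is sufficiently large, and the positive constants $c,C$ do not depend on $N$.

**Theorem 1.** *With probability at least $1-\varepsilon$, the weights determine a frequency $\omega=\Omega+o(1/N)$ and a real analytic periodic function $F=F^0+o(1)$ with the following properties. Let $X(\theta)=(F(\theta-j\omega))_{j=1}^N$.*

1. *Every orbit of (2) starting within Euclidean distance $c$ of the curve $X$ eventually stays within $e^{-\kappa N}$ of it.*
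2. *If $x_0=X(\theta)$, then $|S_t-F(\theta+t\omega)|\le e^{-\kappa N}$ for $0\le t\le e^{\kappa N}$.*
3. *For all odd $0<m\le(1-\varepsilon)N$ we have $\big|\ln|F_m|+\rho m\big|\le\varepsilon N$.*

As in [2,3], the student sees only the stationary sequence. Thus we take $x_0=X(\theta)$, with any $\theta$ independent of the weights. A student vector $u$, which like $w$ includes the gain, has overlap $R=u\cdot w/(|u||w|)$. The gradient rule of [2,3] reads

$$u_{t+1}=u_t+\frac{\eta\beta}N\,\big(S_t-\tanh(u_t\cdot x_t)\big)\operatorname{sech}^2(u_t\cdot x_t)\;x_t,\qquad u_0=0. \tag{6}$$

We also consider measurements $y_t=S_t+\sigma g_t$ for $0\le t<T$, with independent standard Gaussian $g_t$. The strength $0<\sigma\le1$ may depend on $N$.

**Theorem 2.** *Each of the following holds with probability at least $1-2\varepsilon$.*

1. *For any fixed $\eta>0$, rule (6) has $|R^2-\lambda|\le\varepsilon$ after $T=\lceil e^{\tau N}\rceil$ steps.*
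2. *If $T/\sigma^2\le e^{\tau N}$, any given algorithm using the measurements has $R^2\le\lambda+\varepsilon$.*
3. *If $T/\sigma^2=e^{\tau N}$ and $T\ge2N$, the algorithm of Section 8 has $R>0$ and $R^2\ge\lambda-\varepsilon$.*

**Theorem 3.** *For the teachers of Theorem 1 and $N\le T\le e^{\tau N}$, the measurements allow one to predict all $S_t$ up to any time $o(T^{3/2})$, with maximal error tending to zero in probability.*

For the proofs, choose $\zeta>0$ small in terms of $b,\tau,\varepsilon$. Put $L=14/(\rho\zeta)$ and $\Lambda=6\kappa/\rho$, and choose $r$ with

$$0<\rho-r\le\min\{\rho\zeta/4,\ 1/(20L)\}. \tag{7}$$

Let $M$ be the largest odd integer below $(1-\zeta)N$. Harmonics $m,n$ are always odd, and $|\nu|_\circ$ is the distance from $\nu$ to $2\pi\mathbb Z$. The notation $O_P$ denotes a bound in probability.

## 3 Generating the harmonics

Inserting $S_t=F(\theta+t\omega)$ with $F=\tanh h$ into (2) gives $h_m=W(m\omega)F_m$. We first set aside $m=\pm1$ and regard the other multipliers as given numbers $d_m$. With $D=\operatorname{diag}(d_m)$ and $d_{\pm1}=0$, the equation becomes

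$$h=\alpha\cos\theta+D\tanh h. \tag{8}$$

The operator $D$ is not small, because some frequencies $m\omega$ hit peaks of $W$. Locally, however, it will have one of two simple forms. Fix $q<1$, and let $\mathcal D$ consist of the sequences of the following types:

- **Type I:** $\sum_m|d_m|^2\le b^2$.
- **Type II:** two neighbouring entries equal the same number $z$, with $|z|\le qb$, and all others vanish.

This set is shift invariant and compact under pointwise convergence. Call $d$ *$\delta$-regular* if, on every window $|m-n|\le1/\delta$, it differs entrywise by less than $\delta$ from some member of $\mathcal D$. Call it *$\delta$-admissible* if in addition it has finite support, $d_{-m}=\bar d_m$, $d_{\pm1}=0$, and $|d_m|<\delta$ for $|m|\le1/\delta$. Deleting all entries with $|m|>M'$ preserves both properties.

For functions and matrices we use the submultiplicative norms

$$\|f\|_r=\sum_m|f_m|e^{r|m|},\qquad \|G\|_r=\sup_n\sum_m|G(m,n)|e^{r|m-n|}.$$

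A $\pi$-periodic function $a$ acts as the matrix $a_{m-n}$.

**Lemma 1.** *There are $\delta_0>0$ and $k_0$ such that the following hold whenever $d$ is $\delta_0$-regular and $\|a-a^0\|_r\le\delta_0$.*

*(a) $\|(1-Da)^{-1}\|_r\le C$.*

*(b) Put $G=a(1-Da)^{-1}$. Every $n$ is joined to $n+2$ by a path $n_0,\dots,n_k$ with $k\le k_0$, $|n_i-n|\le k_0$ and $|G(n_{i+1},n_i)|\ge c$.*

*Proof.* We use compactness, in the spirit of the method of limit operators [10].

(a) For $d\in\mathcal D$, the operator $Da^0$ is compact on the weighted space, and its eigenvectors lie in $\ell^2$. For type I its eigenvalues are bounded by its Hilbert–Schmidt norm, which is at most $q_0$. For type II its nonzero eigenvalues are $z(a^0_0\pm a^0_2)$, of modulus at most $q$ by (3). Hence a given column of some power of $Da^0$ has weighted sum below $1/2$.

This property is open in $(d,a)$, for bounded pointwise convergence of $d$. By compactness and shift invariance, for small $\delta_0$ each column $n$ has it for some power $k(n)\le k_0$. Factoring off that power gives, for $j\ge k_0$,

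$$\|(Da)^j\|_r\le\tfrac12\max_{j-k_0\le i<j}\|(Da)^i\|_r .$$

So the Neumann series converges geometrically.

(b) Take $d\in\mathcal D$ and $a=a^0$. The sites reachable from $n$ through nonzero entries of $G$, together with $n$, span a closed subspace invariant under $G$ and $D$. The operator $1+DG=(1-Da^0)^{-1}$ is injective and differs from the identity by a compact operator. It therefore maps this subspace onto itself.

Consequently $a^0=G(1+DG)^{-1}$ preserves the subspace. Since $a_2^0\ne0$, the site $n+2$ is reachable. By the proof of (a), the entries of $G$ are continuous in $(d,a)$, and compactness makes the bounds uniform. ∎

**Lemma 2.** *There is $\delta_1>0$ such that, for $\delta_1$-admissible $d$ and $|\alpha-A|\le\delta_1$, equation (8) has a unique solution near $A\cos\theta$. It is real and depends analytically on $\alpha$ and $d$. Lemma 1 applies to $a=1-F^2$, and*

$$\|F\|_r\le\|F^0\|_r+1,\qquad\|h-\alpha\cos\theta\|_r\le C\Delta,\qquad\Delta:=\sum_m|d_m|e^{-(\rho-r)|m|/2}. \tag{9}$$

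*At fixed $\alpha$, derivatives obey $\partial F=G\,(\partial D)\,F$. Deleting the $d_m$ with $|m|>M'$ changes $F$ by at most $Ce^{-rM'}$ in $\|\cdot\|_0$.*

*Proof.* The map $h\mapsto\tanh h$ is analytic near $A\cos\theta$ in $\|\cdot\|_r$, because $1/\cosh(A\cos\theta)$ has finite norm. With $h=\alpha\cos\theta+p$, equation (8) is the fixed point problem

$$p=(1-Da^0)^{-1}D\big[\tanh(\alpha\cos\theta+p)-a^0p\big].$$

The derivative of the right side is $(1-Da^0)^{-1}D(a-a^0)$. On a small $\|\cdot\|_r$-ball it has norm at most $1/2$, both for $\|\cdot\|_r$ and for $\|\cdot\|_0$. At $p=0$ the right side has norm at most $C\Delta$, which is small with $\delta_1$.

The contraction principle gives the solution and (9), and it works for complex parameters as well. Differentiating (8) gives the formula for $\partial F$. Finally, the truncated solution satisfies the full fixed point problem up to $Ce^{-rM'}$ in $\|\cdot\|_0$. ∎

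## 4 Selecting the frequency

Put $Z=W(\Omega)$ and $E(\nu)=N^{-1}\sum_{j=1}^Ne^{-ij\nu}$. Separating the selected component, we write

$$W(\nu)=ZE(\nu-\Omega)+\bar ZE(\nu+\Omega)+V(\nu),\qquad V(\Omega)=0. \tag{10}$$

The real and imaginary parts of $W(2\pi k/N)$, $0<k<N/2$, are independent Gaussians of variance $s^2/2$. Hence $K$ is uniform, and $\operatorname{Im}Z$ is independent of $(K,\operatorname{Re}Z,V)$. The usual asymptotics of a Gaussian maximum give

$$(\operatorname{Re}Z)^2/s^2=\ln N-\tfrac12\ln\ln N+O_P(1). \tag{11}$$

For each fixed $k_1$, with probability tending to one,

$$|k\Omega|_\circ\ge N^{-1/2}\qquad(1\le k\le\ln^2N), \tag{12}$$

$$\sup_\nu\sum_{|l|\le k_1}|V(\nu+l\Omega)|^2\le b^2+o(1). \tag{13}$$

Furthermore,

$$\max_{|m|\le k_1}\ \sup_{|\nu-m\Omega|\le k_1/N}\Big(|V|+\frac{|V'|}N\Big)=O_P(s),\qquad\sum_m|V(m\Omega)|e^{-(\rho-r)|m|/2}=O_P(s). \tag{14}$$

Bound (12) follows by counting values of $K$. Given $K$ and $\operatorname{Re}Z$, the function $V$ is Gaussian, conditioned on its other real coefficients being smaller than $\operatorname{Re}Z$. The inverse probability of this condition is $O_P(1)$, so we may ignore it when proving (13) and (14).

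Then (14) follows from $\mathbb E|V^{(k)}(\nu)|\le sN^k$ by integrating over $\nu$. For (13) we use the argument of Salem and Zygmund [11]. By Bernstein's inequality a grid of $N\ln N$ values of $\nu$ suffices. At each grid point, the sum is a Gaussian quadratic form of bounded rank.

If $|2\nu+l\Omega|_\circ\ge N^{-1/2}$ for all $|l|\le2k_1$, its eigenvalues are at most $(1+o(1))s^2/2$. It then exceeds $y^2$ with probability at most $N^{-y^2/b^2+o(1)}$. At the remaining $N^{1/2+o(1)}$ points the eigenvalues are at most $(1+o(1))s^2$, so the exponent is halved. A union bound proves (13), taking any $y>b$.

Now fix a small $\gamma>0$ and a smooth cutoff $0\le\chi\le1$, equal to zero on $[0,\gamma/2]$ and to one on $[\gamma,\infty)$. For $\omega=\Omega+\phi/N$ define

$$d_m=\chi\big(N|(m-1)\omega|_\circ\big)\,\chi\big(N|(m+1)\omega|_\circ\big)\,W(m\omega)\qquad(|m|\le\Lambda N),$$

and put $d_m=0$ for larger $|m|$. Choose $q<1$ such that $|E(\nu)|\le q$ whenever $N|\nu|_\circ\ge\gamma/2$. The equation for the first harmonic is

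$$\Psi:=W(\omega)-\frac{\alpha}{2F_1}=0. \tag{15}$$

**Lemma 3.** *On an event of probability at least $1-\varepsilon/4$, equation (15) has a unique, nondegenerate solution in the box $|\phi|,|\alpha-A|\le\sqrt s$. There $d$ is $o(1)$-admissible, $\Delta\le Cs$, and $|\phi|+|\alpha-A|\le C_1s$. Restricted to this event, the density of $\phi$ given $K$ is at most $C_1/s$. The constant $C_1$ does not depend on $\gamma$.*

*Proof.* We first check admissibility throughout the box. Consider a window of fixed length, and a large constant $k_1$.

If all its frequencies $m\omega$ are at least $k_1/N$ away from $\pm\Omega$, then $W=V+O(1/k_1)$ there. By (13) and Bernstein's inequality, the window is close to type I.

Otherwise there is an even $k$, in or next to the window, with $|k\omega|_\circ=O(1/N)$. Then $m\omega=(m-k)\Omega+O(1/N)$ modulo $2\pi$. By (12) and (14), all entries are $o(1)$ except

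$$d_{k\pm1}=b\,\chi(N|k\omega|_\circ)\,E(k\omega)+o(1).$$

This is type II, or type I if one of the two entries is cut off. The case $k=0$ shows that $d_m\to0$ for each fixed $m$.

Next, $|\partial_\phi d_m|\le C|m|$ and $|\partial d_m/\partial\operatorname{Im}Z|\le C$, and both derivatives tend to zero for fixed $m$. Lemma 2 and dominated convergence give, uniformly in the box,

$$\partial_\phi\Psi=-\tfrac{i}2b+o(1),\qquad\partial_\alpha\Psi=-B'(A)+o(1),\qquad\partial\Psi/\partial\operatorname{Im}Z=i+o(1).$$

At the centre of the box $|d_m|\le|V(m\Omega)|$ and $|F_1-F_1^0|\le\sum_m|d_mF_m|$. Hence $\Psi=O_P(s)$ there by (9), (11) and (14), with constants independent of $\gamma$.

The inverse function theorem now gives the solution and its bounds, as well as $\partial\phi/\partial\operatorname{Im}Z=2/b+o(1)$. Since $\operatorname{Im}Z$ is independent of the other variables and has density at most $1/s$, the density bound follows. ∎

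At the solution, $|E(\phi/N)|=1-O(s^2)$ and $V(\omega)=O_P(s^2)$. Thus, apart from an event of vanishing probability,

$$|W(\omega)|^2\ge s^2(\ln N-\ln\ln N),\qquad\sup|W|<2b. \tag{16}$$

**Lemma 4.** *If $\gamma$ is small, we can exclude a further event of probability at most $\varepsilon/4$ so that*

$$N|k\omega|_\circ>\gamma\qquad(1\le k\le\Lambda N+1), \tag{17}$$

*and so that every trigonometric polynomial $p$ with odd harmonics $|m|\le M$ satisfies*

$$c\sum_m|p_m|^2\le\frac1N\sum_{j=1}^N|p(j\omega)|^2\le C\sum_m|p_m|^2. \tag{18}$$

*Proof.* We have $Nk\omega=2\pi kK+k\phi$. As $K$ runs through all residues modulo $N$, the product $kK$ takes each multiple of $\gcd(k,N)$ equally often. Lemma 3 therefore gives, on its event,

$$\mathbb P\big(N|k\omega|_\circ\le y\big)\le\frac{C_2y}N\Big(1+\frac{\gcd(k,N)}{ks}\Big),$$

with $C_2$ independent of $\gamma$. Since $N$ has at most $2\sqrt N$ divisors, $\sum_{k\le CN}\gcd(k,N)/k=O(\sqrt N\ln N)$. So, for fixed $x,y$,

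$$\mathbb P\big(N|k\omega|_\circ\le y\text{ for some }1\le k\le xN\big)\le C_2xy+o(1). \tag{19}$$

This gives (17). The upper bound in (18) is then the large sieve inequality [12]. For points separated by $2\pi\delta$ and $n$ consecutive frequencies, it bounds the sum of $|p|^2$ by $(n+1/\delta)\sum|p_m|^2$. We apply it to the points $2j\omega$.

For the lower bound, consider the set $\mathcal Z=\{j\omega+k\pi:1\le j\le N,\ k\in\mathbb Z\}$. For a large constant $y$, the lattice

$$\Big\{\Big(\frac{y^2j}N,\ \frac{N(j\omega+k\pi)}{\pi y^2}\Big):j,k\in\mathbb Z\Big\}$$

has determinant one. By (19), it has no nonzero vector shorter than $1/y$, except with probability $O(y^{-2})+o(1)$. It then has a fundamental cell of diameter $O(y)$, so every square of side $y^2$ contains $y^4+O(y^3)$ lattice points. For large $y$, every interval of length $\pi y^4/N$ thus contains at least $(1-\zeta/3)y^4$ points of $\mathcal Z$.

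We now use Beurling's sampling argument [13] to show that $\sup|p|\le C\sup_{\mathcal Z}|p|$ for degrees up to $(1-\zeta/2)N$. Otherwise, normalize a sequence of counterexamples and rescale them by $N$ around their maxima. A subsequence converges to a nonzero entire function bounded by $e^{(1-\zeta/2)|\operatorname{Im}z|}$. The rescaled points of $\mathcal Z$ remain separated by (17), so the limit has real zeros of lower density at least $(1-\zeta/3)/\pi$. This contradicts Jensen's formula.

Apply this bound to $p(\cdot)\Phi(\cdot-\theta)$, where $\Phi(x)=n^{-1}\sum_{0\le k<n}e^{2ikx}$ and $n=\lfloor\zeta N/4\rfloor$. It gives

$$|p(\theta)|^2\le C\sum_{j=1}^N|p(j\omega)|^2|\Phi(j\omega-\theta)|^2.$$

Averaging over $\theta$ proves (18). ∎

By (17) the cutoff is inactive for $3\le|m|\le\Lambda N$. Hence $h_m=W(m\omega)F_m$ for all $|m|\le\Lambda N$, and

$$\Big|h(\theta)-\sum_jw_jF(\theta-j\omega)\Big|\le\varepsilon_*:=Ce^{-r\Lambda N}\le Ce^{-3\kappa N}. \tag{20}$$

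We denote by $\mathcal G$ the event on which the conclusions of this section hold.

## 5 Attracting nearby sequences

We now prove parts 1 and 2 of Theorem 1. Start from $x_0=X(\theta)+\xi$, and follow the orbit for $n$ blocks of $N$ steps, with $n$ a large constant. The deviation $U_t=w\cdot x_t-h(\theta+t\omega)$ obeys

$$U=\mathsf W\big(aU+O(U^2)\big)+f+O(\varepsilon_*). \tag{21}$$

Here $\mathsf W$ is convolution with $w$, and functions of the angle are evaluated at $\theta+t\omega$. The source $f_t=\sum_{j>t}w_j\xi_{j-t}$ is supported on the first block and has $|f|\le2b|\xi|$.

Let $\mathsf V$ and $\mathsf P$ be the convolutions with symbols $V$ and $E$, so that $\mathsf P$ averages the preceding $N$ values. Let $\mathsf C,\mathsf S$ denote multiplication by $\cos(\theta+t\omega)$ and $\sin(\theta+t\omega)$. In operator norm on $\ell^2$,

$$\mathsf Wa=2b(\mathsf{CPC}+\mathsf{SPS})a^0+\mathsf Va^0+o(1).$$

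For every fixed analytic periodic function $g$ we claim

$$\|\mathsf Va^0\|\le q_0+o(1),\qquad\|\mathsf Vg\mathsf P\|=o(1)\ \text{ if $g$ has only odd harmonics},\qquad\|\mathsf Pg\mathsf P-\langle g\rangle\mathsf P^2\|=o(1). \tag{22}$$

It suffices to treat finitely many harmonics. For the first bound, Cauchy–Schwarz gives

$$\Big|V(\nu)\sum_la^0_l\hat U(\nu-l\omega)\Big|^2\le\langle(a^0)^2\rangle\,|V(\nu)|^2\sum_l|\hat U(\nu-l\omega)|^2,$$

and we integrate and use (13). The other two bounds reduce to $\sup_\nu|V(\nu+m\omega)E(\nu)|\to0$ and, for $l\ne0$, $\sup_\nu|E(\nu+l\omega)E(\nu)|\to0$. These follow from (14), (12) and $|E(\nu)|\le\pi/(N|\nu|_\circ)$.

Put $\tilde f=(1-\mathsf Va^0)^{-1}f$, and solve the causal equations

$$p_c=q_1\mathsf Pp_c+2b\,\mathsf{PC}a^0\tilde f,\qquad p_s=\mathsf Pp_s+2b\,\mathsf{PS}a^0\tilde f.$$

Both solutions are images under $\mathsf P$ of vectors of norm $O(|f|)$. By (3) and (22), the sequence $\tilde U=\tilde f+\mathsf Cp_c+\mathsf Sp_s$ satisfies $(1-\mathsf Wa)\tilde U=f+o(|f|)$. This construction works for any source on the $n$ blocks. So $(1-\mathsf Wa)^{-1}$ is bounded there uniformly in $N$, and the linearized solution is $\tilde U+o(|f|)$.

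Each application of $\mathsf V$ or $\mathsf P$ extends the support by at most one block. Since $q_0,q_1<1$, the Neumann series show that $\tilde f$ and $p_c$ have norm at most $Ce^{-ck}|\xi|$ on block $k$. The forcing of $p_s$ is then at most $Ce^{-ck}|\xi|/\sqrt N$ pointwise. These constants do not depend on $n$.

Without forcing, each value of $p_s$ in a block is a convex combination of the values in the preceding block. It gives weight at least $1/(3N)$ to each of the last $\lfloor N/2\rfloor$ of them, directly or through one intermediate step. The oscillation of $p_s$ therefore shrinks by a fixed factor per block. With forcing, it is at most $Ce^{-ck}|\xi|/\sqrt N$ on block $k$.

On the last block, the linearized deviation $aU$ of the sequence is thus a multiple of $a^0\sin(\theta+t\omega)$, up to an error $(Ce^{-cn}+o(1))|\xi|$. Since $F'=-Aa^0\sin\theta+o(1)$, this multiple is a shift of the phase by $O(|\xi|/\sqrt N)$. Choose $n$ so that the error is below $|\xi|/4$.

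Because $\mathsf W$ is strictly causal, induction on $t$ in (21) bounds the remaining terms by $C(|\xi|^2+\sqrt N\varepsilon_*)$ for small $|\xi|$. Hence, for $|\xi|\le c$,

$$x_{nN}=X(\theta+nN\omega+\theta')+\xi',\qquad|\theta'|\le\frac{C|\xi|}{\sqrt N},\qquad|\xi'|\le\tfrac12|\xi|+C\sqrt N\varepsilon_*.$$

Iteration proves part 1. For $\xi=0$ it gives $|S_t-F(\theta+t\omega)|\le C(\sqrt N+t)\varepsilon_*$, which proves part 2.

## 6 Bounding the harmonics from below

The frequency depends on the weights, so the numbers $W(m\omega)$ are not Gaussian. We first show that treating them as Gaussian costs only a power of $\ln N$.

For odd $M'$ with $\zeta N\le M'\le M$, let $\Pi_{M'}$ be the orthogonal projection onto the span of the vectors $(\cos jm\omega)_j$ and $(\sin jm\omega)_j$ with $0<m\le M'$. By (18) it has rank $M'+1$, and for every vector $e$,

$$N|\Pi_{M'}e|^2\asymp\sum_{|m|\le M'}|\hat e(m\omega)|^2,\qquad\hat e(\nu)=\sum_je_je^{-ij\nu}. \tag{23}$$

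For a *fixed* $\omega$ obeying (18), we use the coordinates

$$z=W(\omega),\qquad d'=(W(m\omega))_{3\le m\le M'},\qquad w^\perp=(1-\Pi_{M'})w.$$

The real covariance matrix of $(z,d')$ is at least $cs^2$ times the identity, and $w^\perp$ is independent of $(z,d')$.

**Lemma 5.** *For every measurable $H(\omega,\alpha,d',w^\perp)\ge0$, evaluated on the left at the solution of (15),*

$$\mathbb E[\mathbf 1_{\mathcal G}H]\le s^{-7}\sup_{\omega,\alpha,z}\mathbb E[H\mid W(\omega)=z].$$

*On the right, $\omega$ and $\alpha$ are deterministic, $\omega$ obeys (17) and (18), and $|\alpha-A|\le\sqrt s$.*

*Proof.* Sum $H$ over all nondegenerate zeros $(\omega,\alpha)$ of $\Psi$ at which (16)–(18) hold, $|2\omega|_\circ\ge N^{-1/2}/2$, $|\alpha-A|\le\sqrt s$, and $d$ is $\delta_1/2$-admissible. By the Kac–Rice formula [14], the expectation of this sum is

$$\int d\omega\,d\alpha\ \mathbb E\big[\delta(\Psi)\,|\det\partial_{\omega,\alpha}\Psi|\,H\big],$$

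with the same restrictions. By Lemma 2 and Bernstein's inequality, the determinant is at most $CN$.

We integrate first over $z$. At fixed $d'$ and $w^\perp$, a change of $z$ moves only the $d_m$ with $|m|>M'$, at bounded rates. So $\alpha/(2F_1)$ is exponentially close to its truncated value, which does not depend on $z$, and its $z$-derivative is exponentially small. There is therefore at most one allowed zero $z_*$, and the Jacobian in $z$ is $1+o(1)$.

The logarithm of the Gaussian density has Hessian $O(s^{-2})$ in $z$. By Jensen's inequality, the density at $z_*$ is at most $Cs^{-4}$ times its integral over the disc $|z-z_*|\le s^2$. By (16), this disc lies in the region

$$|z|^2\ge s^2(\ln N-\ln\ln N-C).$$

For fixed $\omega$ the covariance of $z$ has eigenvalues $(1+O(N^{-1/2}))s^2/2$, so this region has probability at most $C\ln N/N$. Altogether the factor is $CN\cdot s^{-4}\cdot\ln N/N\le s^{-7}$. ∎

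**Lemma 6.** *On $\mathcal G$, apart from an event of vanishing probability, $|F_m|\ge e^{-\rho(m+\zeta N)}$ for all odd $0<m\le(1-2\zeta)N$.*

*Proof.* Until the last step, let $F$ and $G$ refer to the problem truncated at $M$. Let $\ell$ be the smallest even integer above $L\ln(1/s)$. Call a pair $(m,n)$ *usable* if $d$ is $\delta_1/2$-admissible and

$$2\ell\le n\le M,\qquad|m-n|\le\ell,\qquad|G(m,n)|\ge e^{-\rho\ell},\qquad F_n\ne0.$$

We show that randomness of $d_n$ passes a lower bound from $F_n$ to $F_m$, and then build a chain of such pairs.

*One link.* Fix $\omega,\alpha,z$ and all multipliers except $d_n$ and its conjugate. For $0<y<1$, consider the set of values $d_n$ for which the pair is usable and $|F_m|<ys|G(m,n)F_n|$. Start at a point of this set and add $\xi$ to $d_n$, with $|\xi|\le c$. Along the way,

$$\partial F_k=G(k,n)F_n\,\partial\xi+G(k,-n)\bar F_n\,\partial\bar\xi,$$

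$$\partial G=G(\partial D)G+(1-aD)^{-1}(\partial a)(1-Da)^{-1}.$$

Both $|G(m,-n)|$ and $\|\partial a\|_0/|\partial\xi|$ are at most $Ce^{-rn}=o(e^{-\rho\ell})$. By Gronwall's inequality, $F_n$ and $G(m,n)$ change only by factors $1+O(|\xi|)$. For small $c$, the change of $F_m$ is thus at least $\frac12|G(m,n)F_n\,\xi|$.

Any other point of the set in this disc must therefore have $|\xi|\le Cys$. Since $d_n$ is bounded, the set has area at most $Cy^2s^2$. The conditional density of $d_n$ is at most $Cs^{-2}$, so the set has probability at most $Cy^2$.

For a usable pair, let $Y_{mn}\ge0$ be the smallest number such that

$$|F_m|\ge s^6e^{-Y_{mn}}|G(m,n)F_n|, \tag{24}$$

and put $Y_{mn}=0$ otherwise. Integrating the last bound gives $\mathbb E[Y_{mn}\mid z]\le Cs^{10}$. By Lemma 5,

$$\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{m,n}Y_{mn}\Big]\le CN\ell s^3=o(N).$$

We may therefore assume that $\sum Y_{mn}=o(N)$.

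*The chain.* On $\mathcal G$ we have $\|F-F^0\|_r+\|a-a^0\|_r\le Cs$. By (7), $\sqrt s\,e^{-rk}=o(e^{-\rho k})$ uniformly for $k\le4\ell$. In particular, (4) gives $|F_{3\ell+1}|\ge ce^{-3\rho\ell}$.

Starting there, divide the harmonics into intervals $[n,n+\ell]$. Call an interval *quiet* if $|d_k|\le\sqrt s$ for $n-\ell\le k\le n+2\ell$. For a quiet interval, the identity $G=a+aDG$ gives

$$G(n+\ell,n)=a^0_\ell+O(\sqrt s\,e^{-r\ell})+O(e^{-3r\ell}).$$

By (4), this has modulus at least $e^{-\rho\ell}$. We cross the interval with one application of (24).

By (23), $\sum|d_k|^2\le CN|w|^2\le CNs^2$. Hence at most $CNs$ intervals are not quiet. We cross these, and the final incomplete interval, along the paths of Lemma 1(b). Apart from the $Y_{mn}$, they lower $\ln|F_m|$ by a total of $O(Ns\ell\ln(1/s))=o(N)$. Each pair is used a bounded number of times. Therefore

$$\ln|F_m|\ge-\rho m-6N/L-o(N)\ge-\rho m-\rho\zeta N/2\qquad(3\ell<m\le(1-2\zeta)N).$$

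For $m\le3\ell$ we have $F_m=(1+o(1))F_m^0$, provided that no $F^0_m$ vanishes. To check this, expand $\tanh$ in partial fractions. Up to sign, $F_m^0$ equals $\frac2A\sum_{k\ge0}e^{-m\rho_k}/\cosh\rho_k>0$, where $\sinh\rho_k=(2k+1)\pi/(2A)$.

Finally, removing the truncation changes $F_m$ by at most $Ce^{-rM}\le Ce^{-\rho(1-5\zeta/4)N}$, which is negligible against these bounds. ∎

Together with (9), this proves part 3 of Theorem 1.

## 7 Learning by gradient descent

Let $\Pi_-$ be the projection $\Pi_{M'}$ with $M'=(\lambda-6\zeta)N+O(1)$. If $\lambda<1$, let $\Pi_+$ be the one with $M'=M_+=(\lambda+\zeta)N+O(1)$. If $\lambda=1$, put $\Pi_+=1$. We need three facts about these projections.

First, apart from an event of vanishing probability,

$$|w|=(1+o(1))s,\qquad|\Pi_\pm w|^2=(\lambda+O(\zeta))|w|^2,\qquad|(\Pi_+-\Pi_-)w|^2\le8\zeta|w|^2. \tag{25}$$

For fixed $\omega$ these are $\chi^2$ estimates with failure probability $e^{-cN}$. On the frequencies obeying (18), the projections have Lipschitz constants polynomial in $N$. A net of polynomial size therefore covers the random $\omega$.

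Second, the inputs hardly leave the range of $\Pi_+$. For $\lambda<1$ we have $r(\lambda+\zeta)>\rho\lambda=\tau/2$. So (9) and Theorem 1 give

$$|(1-\Pi_+)x_t|\le e^{-\tau N/2-cN}\qquad(t\le e^{\kappa N}). \tag{26}$$

Third, small errors determine the range of $\Pi_-$. For $|e|\le1$ put $Q(e)^2=\sum_{|m|\le M}|F_m\hat e(m\omega)|^2$. By (18), on any block of $N$ consecutive times before $e^{\kappa N}$,

$$cQ(e)-C\sqrt Ne^{-rM}\le\operatorname{rms}(e\cdot x_t)\le CQ(e)+C\sqrt Ne^{-rM}, \tag{27}$$

where rms is the root mean square over the block. Lemma 6 and (23) now yield

$$\operatorname{rms}(e\cdot x_t)\le e^{-\rho(\lambda-4\zeta)N}\ \text{ on one block}\quad\Longrightarrow\quad|\Pi_-e|\le e^{-cN}. \tag{28}$$

*Proof of Theorem 2, part 1.* Put $e_t=u_t-w$ and $\mu=\eta\beta$, so that $(\mu N)^2\le N$. By the mean value theorem, rule (6) takes the form

$$e_{t+1}=e_t-c_t(e_t\cdot x_t)x_t,\qquad c_t=\mu k_t/N,\qquad0<k_t\le1,$$

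where $k_t$ is a product of two values of $\operatorname{sech}^2$. As for the linear rule [15],

$$|e_t|^2-|e_{t+1}|^2\ge c_t(e_t\cdot x_t)^2.$$

Call the right side the *dissipation*. Its sum over all times is at most $|w|^2$, and $|e_t|\le|w|$. Hence all local fields are at most $\sqrt N$, and $k_t\ge e^{-4\sqrt N}$. The teacher's field is bounded, so $k_t\ge c$ whenever $|e_t\cdot x_t|\le1$.

By Cauchy–Schwarz and (26), the high harmonics are not learned:

$$|(1-\Pi_+)u_T|\le|w|\sqrt T\,\max_{t<T}|(1-\Pi_+)x_t|\le e^{-cN}. \tag{29}$$

For the low harmonics we select a block of minimal dissipation, a device related to Sakai's estimate for products of projections [16]. Between $e^{2\rho(\lambda-3\zeta)N}$ and $e^{2\rho(\lambda-2\zeta)N}$ there are at least $cN/\ln N$ disjoint intervals $[t_0,Nt_0)$ with $t_0$ a power of $N$. One of them has dissipation

$$\mathcal E\le C|w|^2\ln N/N.$$

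It contains a block of $N$ steps with dissipation at most $2\mathcal E/t_0$. Let $e_*$ and $u_*$ be the vectors at the start $t_*$ of this block.

This dissipation is exponentially small. The bound $k_t\ge e^{-4\sqrt N}$ thus forces $|e_t\cdot x_t|\le1$, and hence $k_t\ge c$, on the block. Also $|(e_t-e_*)\cdot x_t|\le\mu\sum_{\rm block}|e_{t'}\cdot x_{t'}|$. Therefore

$$\frac\mu N\sum_{\rm block}(e_*\cdot x_t)^2\le C(1+\mu N)^2\frac{\mathcal E}{t_0}\le\frac{CN\mathcal E}{t_0}. \tag{30}$$

By (28), $|\Pi_-e_*|\le e^{-cN}$.

It remains to exclude a large component between $\Pi_-$ and $\Pi_+$. By (27), the bound (30) holds on every block, with a larger constant and an additional term $CNe^{-2rM}$. Since $t_0e^{-2rM}\le e^{-cN}$, summing over blocks gives

$$\sum_{t<t_0}c_t(e_*\cdot x_t)^2\le C\mathcal E+e^{-cN},\qquad\sum_{t<Nt_0}c_t(e_*\cdot x_t)^2\le CN\mathcal E+e^{-cN}.$$

Now $e_*\cdot u_*=-\sum_{t<t_*}c_t(e_t\cdot x_t)(e_*\cdot x_t)$. Splitting this sum at $t_0$ and using Cauchy–Schwarz,

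$$|e_*\cdot u_*|\le C|w|\sqrt{\mathcal E}+C\sqrt N\,\mathcal E+e^{-cN}=o(|w|^2).$$

It follows that

$$|e_*|^2=-e_*\cdot w+o(|w|^2)\le|e_*|\,|(1-\Pi_-)w|+o(|w|^2).$$

Since $|e_t|$ does not increase, $|e_T|^2\le|(1-\Pi_-)w|^2+o(|w|^2)$. Subtracting the component fixed by (29) and using (25), we find $|\Pi_+e_T|^2\le9\zeta|w|^2$. Thus

$$|u_T-\Pi_+w|\le4\sqrt\zeta\,|w|,$$

and $R^2=\lambda+O(\sqrt\zeta)$. ∎

The student is therefore close to the projection of the teacher onto the harmonics below $\ln T/(2\rho)$.

## 8 Learning from noisy data

Can another algorithm extract more from the sequence? It is not enough to examine the regression problem, because the frequency and the shape of the sequence also depend on the weights. Lemma 5 accounts for this information.

*Proof of Theorem 2, part 2.* We may assume $\lambda<1$. Let $F^+$ solve the problem truncated at $M_+$. By Lemma 2 and Theorem 1,

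$$|S_t-F^+(\theta+t\omega)|\le e^{-\tau N/2-cN}\qquad(t<T).$$

The total variation distance between two Gaussian vectors with covariance $\sigma^2$ times the identity is at most the distance of their means divided by $\sigma$. Since $\sqrt T/\sigma\le e^{\tau N/2}$, replacing $S_t$ by $F^+(\theta+t\omega)$ changes all probabilities by at most $e^{-cN}$.

After this replacement, the normalized output $\bar u$ of the algorithm depends on the teacher only through $(\omega,\alpha,d')$, with $M'=M_+$. Let $H$ be the probability, over the noise and any other independent randomness, that $|\bar u\cdot w^\perp|>\zeta s$. Put $H=0$ where $F^+$ is undefined.

For fixed $\omega$, the vector $w^\perp$ is independent of $(z,d')$ and has variance at most $s^2/N$ in every direction. Hence $\mathbb E[H\mid z]\le2e^{-\zeta^2N/2}$, and Lemma 5 gives $\mathbb E[\mathbf 1_{\mathcal G}H]\to0$.

Outside this event, $|\bar u\cdot w|\le|\Pi_+w|+\zeta s$. By (25), $R^2\le\lambda+O(\zeta)$. ∎

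The proof remains valid if the algorithm is told $\omega$ and $\theta$ exactly.

*Proof of Theorem 2, part 3.* The algorithm has two steps.

First it removes the noise. Consider the sequences $p(t\omega')$, where $p$ is a real trigonometric polynomial of degree at most $\Lambda N$ with coefficients bounded by two. Place $\omega'$ and the coefficients on a grid of mesh $e^{-3\kappa N}$. This class has $e^{O(N^2)}$ members, and one of them is within $2e^{-\kappa N}$ of $S_t$ for all $t<T$.

Let $\tilde S$ be the member closest to the measurements in the least squares sense. Compare it with the member just mentioned, and apply a Gaussian union bound over the class. With probability tending to one,

$$\frac1T\sum_{t<T}(\tilde S_t-S_t)^2\le C\Big(\frac{\sigma^2N^2}T+e^{-2\kappa N}\Big)\le CN^2e^{-\tau N}.$$

Clipping $\tilde S_t$ at $\pm\tanh(A+1)$ does not increase this error. Denote the windows of the clipped sequence by $\tilde x_t$.

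Second, the algorithm returns the shortest vector $u$ for which $\operatorname{artanh}\tilde S_t-u\cdot\tilde x_t$ has root mean square at most $e^{-\rho(\lambda-\zeta)N}$ over $N\le t<T$.

By (26), the vector $\Pi_+w$ meets this condition, so $|u|\le|\Pi_+w|$. Moreover, $(u-w)\cdot x_t$ has root mean square at most $Ce^{-\rho(\lambda-\zeta)N}$ on some block. By (28), $|\Pi_-(u-w)|\le e^{-cN}$. Together with (25), these two bounds give $|u-\Pi_-w|^2\le9\zeta|w|^2$. ∎

## 9 Predicting without the rule

Prediction needs only the frequency and the phase. We prove Theorem 3 with a variant of the classical periodogram estimate [17].

Let $\nu_0\in[0,\pi]$ maximize $|T^{-1}\sum_{t<T}y_te^{-it\nu}|$. The noise contributes $o(1)$ to this function, uniformly in $\nu$. By (12), any fixed number of harmonics are separated by much more than $1/T$. The first harmonic is strictly the largest, because

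$$F^0_m=\frac Am\langle a^0\sin\theta\sin m\theta\rangle,$$

and $|\sin m\theta|<m|\sin\theta|$ almost everywhere for $m\ge3$. Hence $T(\nu_0-\omega)\to0$ in probability.

Put $n=\lfloor T/2\rfloor$. Let $Y_1$ and $Y_2$ be the averages of $y_te^{-it\nu_0}$ over $[0,n)$ and $[n,2n)$. The noise contributes $O_P(T^{-1/2})$ to each, uniformly for $|\nu_0-\omega|\le1/T$. By (9), (12) and (17), the harmonics $m\ne1$ contribute $O(\sqrt N/T)=O(T^{-1/2})$. Therefore

$$Y_1=F^0_1e^{i\theta}+o_P(1),\qquad Y_2/Y_1=e^{in(\omega-\nu_0)}+O_P(T^{-1/2}).$$

So $\tilde\theta=\arg Y_1$ has error $o_P(1)$, and $\tilde\omega=\nu_0+n^{-1}\arg(Y_2/Y_1)$ has error $O_P(T^{-3/2})$. By Theorem 1, the prediction $\tanh(A\cos(\tilde\theta+t\tilde\omega))$ has uniformly vanishing error up to any time $o(T^{3/2})$. ∎

## 10 Summary

A perceptron with Gaussian weights has a stable oscillation at the frequency of its largest cosine component. It is quasiperiodic to exponential accuracy, and its harmonics decay at the rate $\rho=\operatorname{arsinh}(\pi/2A)$ up to order $N$. For this attractor, the questions of the introduction have the following answers.

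1. Gradient descent follows the learning curve (1). It reaches a squared overlap $0<R^2<1$ after $\exp(2\rho R^2N+o(N))$ steps.
2. At any fixed noise level, no algorithm achieves a smaller exponent. With polynomially many measurements, the same overlap requires a noise level as small as $\exp(-\rho R^2N+o(N))$.
3. The gap between learning and predicting is a property of the data. At fixed noise, $N$ measurements leave every algorithm with vanishing overlap, although they determine the next $o(N^{3/2})$ values.

These results hold under condition (5), which includes $1<b\le2$, and for noise added to the measurements rather than to the dynamics. We have not determined which of the coexisting attractors a random initial state selects. Larger gains and the chaotic sequences of [2,3] also remain open.
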